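\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{The Secretary Problem with Minimal Predictions:\\ What It Takes to Beat $1/\e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without prior information, the best competitive ratio for the secretary problem is $1/\e$. Several specific predictions are known to improve on it, and Braun and Sarkar (2024) asked for the weakest information that does so. We study their question in general form:

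\medskip
\emph{Which predictions about the weights beat $1/\e$, and how short can they be?}
\medskip

We give a necessary and sufficient condition. A prediction about the $k$ largest weights, exact or noisy, beats $1/\e$ if and only if it fits the true list of top weights better than the same list with its first entry deleted. For exact statistics this becomes a combinatorial criterion. We then show that every additive gap $w_i-w_j$ with $i<j$ has optimal ratio $1/\e+\Theta(1/i^2)$, which answers a second question of Braun and Sarkar. Finally, if the largest weight lies in $[1,N]$, the optimal ratio with a \emph{single bit} of advice is $1/\e+(\log^* N)^{-\Theta(1)}$. For any $b\ge1$ bits, the same formula holds with $\log^*N-\log^*b$ in place of $\log^*N$. Thus any fixed iterated logarithm of $N$ is enough bits to beat $1/\e$ by a constant, while no constant number of bits is.
\end{abstract}

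\section{Introduction}

In the secretary problem, weights $w_1\ge w_2\ge\dots\ge w_n\ge0$ chosen by an adversary arrive in random order. An algorithm may keep one of them and must decide on each weight when it arrives. The rule of Lindley~\cite{Lin61} and Dynkin~\cite{Dyn63} earns at least $w_1/\e$ in expectation, and no algorithm guarantees a larger fraction.

Predictions change this. One can do better with a prediction of the largest weight~\cite{AGKK20,DLLV21} or of all weights~\cite{FY23}. Braun and Sarkar~\cite{BS24} went in the other direction and asked for the weakest information that breaks the $1/\e$ barrier. They showed that an additive gap $w_1-w_k$ gives ratio $0.4$, and observed that the quotient $w_n/w_1$ is useless. They left open which other gaps $w_i-w_j$ help, and by how much.

Such examples do not explain what useful predictions have in common, or how much weaker a useful prediction could be. We therefore ask:

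\medskip
\emph{Where is the boundary between the predictions that beat $1/\e$ and those that do not?}
\medskip

The answer is a matter of symmetry. The classical problem is hard because an instance looks as plausible after its best element is deleted as it did before. A prediction has to break this symmetry, and it does not have to do anything else. In particular, it need not estimate any weight.

\subsection{Our Results and Techniques}

Our first result is the characterization. Let $\sigma$ be the prediction. A \emph{deletion test} is a function $g(\sigma,x_1,\dots,x_m)\in[0,1]$ such that, for some $\gamma>0$,
\[
\E\big[g(\sigma,w_1,\dots,w_m)-g(\sigma,w_2,\dots,w_{m+1})\big]\ge\gamma
\qquad\text{whenever } w_2<\gamma w_1 .
\]
The expectation is only over the noise in $\sigma$. Arrival orders and algorithms play no role in the condition.

\begin{theorem}[Theorem~\ref{thm:char}, simplified form]
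A prediction that depends on the $k$ largest weights, with arbitrary random or adversarial errors, allows a competitive ratio above $1/\e$ if and only if it has a deletion test.
\end{theorem}

For predictions that depend on all weights, the same condition is necessary and sufficient among algorithms that retain a bounded number of top weights from their waiting phase. For an exact statistic $f(w_1,\dots,w_k)$, the theorem says that $f$ is useless exactly when it stays constant while sliding along arbitrarily long and steep sequences (Corollary~\ref{cor:ladder}). So every nonzero linear statistic beats $1/\e$, and no scale-invariant statistic does. An estimate of a gap also beats $1/\e$ if it is within a factor of $1000$ with probability $1/1000$ and adversarial otherwise.

Our second result determines the value of every additive gap up to absolute constants.

\begin{theorem}[Theorem~\ref{thm:gap}, simplified form]
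For all $i<j$, the optimal competitive ratio given $w_i-w_j$ is $1/\e+\Theta(1/i^2)$.
\end{theorem}

Our third result measures weakness in bits. An encoder sees the weights, but not their order or the algorithm's coins, and sends $b$ bits. Recall that $\log^*N$ is the number of times $\log_2$ must be applied to $N$ to reach a value of at most $1$.

\begin{theorem}[Theorem~\ref{thm:bits}, simplified form]
If $1\le w_1\le N$, the optimal competitive ratio with one bit of advice is $1/\e+(\log^*N)^{-\Theta(1)}$. With $b\ge1$ bits it is $1/\e+(\log^*N-\log^*b)^{-\Theta(1)}$ as this difference grows.
\end{theorem}

With no advice, the advantage over $1/\e$ is $O((\log\log N/\log N)^2)$. The first bit therefore changes the problem drastically. The next $\log\log\log N$ bits change the advantage only polynomially.

All three results use one algorithm. At time $1/\e$ the classical rule is indifferent between accepting and rejecting a best-so-far element. We let the prediction decide during a time window of length $\eta$. This gains an amount linear in $\eta$ and costs $O(\eta^2)$. The algorithm sees only a random sample of the weights, so we evaluate the deletion test through an estimator that undoes the sampling. For the converse, we extract a deletion test from the acceptance probabilities of an arbitrary algorithm.

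The bound for one bit needs more, because the generic estimator loses a factor at least exponential in $m$. We instead mark a sparse but never-ending set of \emph{landmarks} in a sorted list, in a way that survives the loss of most of its elements. The bit says whether there is a landmark near a fixed depth.

\subsection{Additional Related Work}

\emph{General frameworks.} D\"utting, Lattanzi, Paes Leme and Vassilvitskii~\cite{DLLV21} extend the linear program of Buchbinder, Jain and Singh~\cite{BJS14} to signals whose joint distribution with the ranks is known. Balkanski, Chatzitheodorou, Gkatzelis and Yang~\cite{BCGY26} give an exact program, with one variable per history, for every ordinal prediction model. These programs describe optimal algorithms for a given model and size. Our criterion decides whether an advantage survives over all sizes and all real weights. Kesselheim, Kleinberg and Niazadeh~\cite{KKN15} study the analogous question of how little randomness the arrival order needs.

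\emph{Other weak information.} The closest work is~\cite{BS24}. Its guarantee for $w_1-w_k$ is numerically stronger than our bound for $i=1$, and it also sketches the case $w_2=w_3$. Timing signals~\cite{EL26} and interactive queries~\cite{SV26} beat $1/\e$ too. They depend on the arrival order and lie outside our model.

\emph{Bounded weights.} Ramsey's theorem reduces numerical algorithms to comparison-based ones~\cite{MSM85,CDFS19}, and our impossibility bound for bits is a quantitative form of this argument. Gravin, Sun and Tang~\cite{GST23} show that a range of size $O((n/\varepsilon)^n)$ already makes numerical values nearly useless for choosing the maximum without advice, while some other ordinal tasks need a range of tower size. By Theorem~\ref{thm:bits}, one bit moves the secretary problem into the tower regime.

\emph{Origins of the techniques.} Undoing random erasures with a signed estimator is the method of population recovery~\cite{DRWY12,MS13}. Breaking symmetry in $\log^*N$ rounds is due to Cole and Vishkin~\cite{CV86}; see also Linial~\cite{Lin92}. Our search for landmarks uses the heavy-path recursion from differentially private interior point algorithms~\cite{BNSV15,KLMNS20}. Those algorithms may return different points on different samples, whereas we need all typical samples to agree with one fixed bit.

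\section{Preliminaries}\label{sec:prelim}

A \emph{sequence} is a non-increasing list $y=(y_1,y_2,\dots)$ of non-negative reals that is eventually zero. We write $Ty=(y_2,y_3,\dots)$ and $y^{[r]}=(y_1,\dots,y_r,0,0,\dots)$. A function of $y$ is \emph{local} if it depends only on the first $m$ entries, for some fixed $m$.

An \emph{instance} is a sequence $w$ with $w_1>0$. Element $i$ arrives at an independent uniform time in $[0,1]$. Elements are ranked by their indices, and the algorithm sees the weights and relative ranks of those that have arrived. The trailing zeros and the ranking of ties carry no information, since an algorithm can simulate both. An element is a \emph{record} if it ranks above all earlier arrivals.

A \emph{prediction scheme} assigns to each instance a nonempty set of distributions on a message space. The adversary picks an instance and one of its distributions. The algorithm receives a message $\sigma$ drawn from it, independently of the arrival times. Functions of $\sigma$ are assumed measurable. The scheme has \emph{width} $k$ if the set of distributions depends only on $w_1,\dots,w_k$. A possibly randomized algorithm is \emph{$\alpha$-competitive} if $\E[\ALG]\ge\alpha w_1$ for all choices of the adversary. It \emph{beats $1/\e$} if this holds for some $\alpha>1/\e$.

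An algorithm is \emph{local} if, for some fixed $t_0>0$ and $m$, it only observes until time $t_0$ and then disregards all elements, past or future, that rank below the $m$ best seen by time $t_0$. The classical rule is local with $m=1$.

Our algorithms do not use the number $n$ of elements. Our impossibility results for unrestricted algorithms remain true when $n$ is announced, because each uses only instances with at most some fixed number $r$ of positive weights. Pad these with zeros to a common size $n$ and stop at time $1-\xi$, which loses at most $\xi w_1$. For $s\le r$, the total variation distance between $\mathrm{Bin}(n-s,1-\xi)$ and $\mathrm{Bin}(n,1-\xi)$ tends to $0$ as $n\to\infty$. So the padding can be simulated without knowing $s$.

Throughout, we set
\[
\tau=1/\e,\qquad \pi_i=(1-\tau)^i/i\quad(i\ge1).
\]
Note that $\sum_i\pi_i=\ln(1/\tau)=1$. Let $S(y)$ be the random subsequence that keeps each entry of $y$ independently with probability $\tau$. Let $X(y)$ consist of $y_1$ followed by $S(Ty)$. This is what an algorithm has seen if the best element of $y$ arrives at time $\tau$.

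\section{Turning a Score into an Algorithm}

A \emph{score} is a function $\varphi$ from sequences to $[0,1]$. It may depend on the message.

\begin{algorithm}[h]
\caption{Secretary with a Score}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} Score $\varphi$, window length $\eta$
\STATE Until time $\tau$: Observe the weights, and sort them as $S_1\ge S_2\ge\cdots$
\STATE When the first record after $\tau$ arrives, with weight $x$ at time $t$:
\STATE \hspace*{6mm} If $t>\tau+\eta$, accept it
\STATE \hspace*{6mm} Otherwise, accept it with probability $\varphi(x,S_1,S_2,\dots)$
\STATE If it was rejected: Accept the next record
\end{algorithmic}
\end{algorithm}

Define the \emph{gain} of a bounded function $\varphi$ on an instance $w$ by
\[
\Gamma_w(\varphi)=f_0-\sum_{i\ge1}\pi_if_i,\qquad\text{where } f_i=\E\big[\varphi(X(T^iw))\big].
\]
The gain is linear in $\varphi$ and vanishes on constants.

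\begin{lemma}\label{lem:alg}
Let $0<\gamma\le1/2$, and suppose that $\E_\sigma[\Gamma_w(\varphi)]\ge\gamma$ whenever $w_2<\gamma w_1$. Then Algorithm~\ref{alg} with $\eta=\gamma/20$ is $(1/\e+\gamma^2/40)$-competitive.
\end{lemma}

\begin{proof}
Fix the message. For $0\le i<j$, consider the event that the best element before $\tau$ is $j+1$, and that the first record after $\tau$ is $i+1$ and arrives at time $t$. Its density is $\tau(1-t)^{j-1}$. Always accepting this record selects element $1$ with probability
\[
\int_\tau^1\sum_{j\ge1}\tau(1-t)^{j-1}\,dt=1/\e .
\]
Given the event, elements $1,\dots,i$ arrive after $t$ in uniform order. Rejecting therefore changes the probability of selecting element $1$ by $u_i$, where $u_0=-1$ and $u_i=1/i$ for $i\ge1$. For $t\le\tau+\eta$, the conditional probability $r_{ij}$ of rejecting does not depend on $t$. The total change is
\[
\int_\tau^{\tau+\eta}\sum_{0\le i<j}\tau(1-t)^{j-1}u_ir_{ij}\,dt .
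\]
The second entry of $X(T^iw)$ is element $j+1$ with probability $\tau(1-\tau)^{j-i-1}$. So at $t=\tau$ the integrand equals $\sum_{i\ge0}(1-\tau)^iu_i(1-f_i)=\Gamma_w(\varphi)$. At any $t\ge\tau$ it differs from this by at most
\[
\sum_{j\ge1}j\tau\big((1-\tau)^{j-1}-(1-t)^{j-1}\big)=\tau(\tau^{-2}-t^{-2})\le2\e^2(t-\tau).
\]
Element $2$ is selected with probability at least $\int_{\tau+\eta}^1\tau(1-t)/t\,dt\ge\tau^2-\eta\ge1/10$. Altogether,
\[
\frac{\E[\ALG]}{w_1}\ge\frac1\e+\eta\,\E_\sigma[\Gamma_w(\varphi)]-8\eta^2+\frac{w_2}{10w_1}.
\]
If $w_2<\gamma w_1$, the excess over $1/\e$ is at least $\gamma^2/20-\gamma^2/50$. Otherwise it is at least $\gamma/10-\gamma/20-\gamma^2/50$, since $\Gamma_w(\varphi)\ge-1$. Both exceed $\gamma^2/40$.
\end{proof}

The algorithm departs from the classical rule only by rejecting an element inside the window. It is therefore $(1/\e-\eta)$-competitive even when the message is arbitrary.

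\section{Knowing an Arbitrary Prediction}

\begin{definition}
A \emph{deletion test} for a scheme is a function $g(\sigma,y)\in[0,1]$, local in $y$, together with a number $\gamma>0$ such that
\[
\E_\sigma[g(\sigma,w)-g(\sigma,Tw)]\ge\gamma
\]
for every instance $w$ with $w_2<\gamma w_1$ and every message distribution allowed for $w$.
\end{definition}

\begin{theorem}\label{thm:char}
For every prediction scheme, the following are equivalent:
\begin{itemize}
\item[(i)] The scheme has a deletion test.
\item[(ii)] Some local algorithm beats $1/\e$.
\end{itemize}
If the scheme has finite width, they are also equivalent to:
\begin{itemize}
\item[(iii)] Some algorithm beats $1/\e$.
\end{itemize}
\end{theorem}

We need one lemma for each direction. The first evaluates a local function from a sample.

\begin{lemma}\label{lem:estimate}
Let $g$ depend on the first $m$ entries of a sequence, with $|g|\le1$, and let $\xi>0$. There is a local function $\psi$ such that $|\E[\psi(X(y))]-g(y)|\le\xi$ for all $y$. It is a finite linear combination of values of $g$ on subsequences, with positions and coefficients that depend only on $m$ and $\xi$.
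\end{lemma}

The second bounds the advantage of any algorithm by the drop of a potential under deletion.

\begin{lemma}\label{lem:potential}
For every algorithm and $\xi\in(0,1)$ there is a function $G(\sigma,y)\in[0,\ln(1/\xi)]$ such that, for every message $\sigma$ and instance $w$,
\[
\Pr[\text{element $1$ is selected}]\le1/\e+\xi+G(\sigma,w)-G(\sigma,Tw).
\]
If the algorithm is local, then $G(\sigma,y^{[r]})\to G(\sigma,y)$ uniformly as $r\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
The positions in $y$ of consecutive entries of $X(y)$ differ by independent geometric variables with generating function $u(z)=\tau z/(1-(1-\tau)z)$. Put
\[
v(z)=(1-\tau)(1-u(z))=\frac{(1-\tau)(1-z)}{1-(1-\tau)z},
\]
so that $u=z(1-v)$. For an integer $r$, expand $u\sum_{l<r}v^l=\sum_{j=1}^rb_ju^j$ as a polynomial in $u$. As a power series in $z$, this equals $z(1-v(z)^r)=:\sum_{i\ge1}a_iz^i$.

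The M\"obius map $v$ sends the closed unit disc to the disc with diameter $[0,2(1-\tau)/(2-\tau)]\subset[0,0.78]$. Hence $|v|\le0.8$ on a disc of radius larger than $1$. Cauchy's estimates give
\[
\zeta:=|a_1-1|+\sum_{i\ge2}|a_i|=O(0.8^r).
\]
Define
\[
\psi(X)=\sum_{j_1,\dots,j_{m-1}}b_{j_1}\cdots b_{j_{m-1}}\;g(X_1,X_{1+j_1},\dots,X_{1+j_1+\dots+j_{m-1}}).
\]
A step of $j$ positions in $X(y)$ is a step in $y$ with generating function $u^j$, and successive steps are independent. Therefore
\[
\E[\psi(X(y))]=\sum_{i_1,\dots,i_{m-1}}a_{i_1}\cdots a_{i_{m-1}}\;g(y_1,y_{1+i_1},\dots,y_{1+i_1+\dots+i_{m-1}}).
\]
This is within $(1+\zeta)^{m-1}-1$ of $g(y)$, which is at most $\xi$ for large $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Fix $\sigma$. Let $a(y,t)$ be the probability that the algorithm, run on $y$ with message $\sigma$, selects element $1$ given that it arrives at time $t$. Here $\sigma$ need not be a valid message for $y$. Set $a=0$ on the zero sequence, and let
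\[
A(y,u)=\sum_{i\ge0}(1-u)^ia(T^iy,u)\le1/u .
\]
Condition on element $1$ arriving at $t$. The event that element $i+1$ arrives at $u<t$, before all of $2,\dots,i$, has density $(1-u)^{i-1}$. Given this event, the history is distributed as on $T^iy$ with its best element arriving at $u$. At most one element is selected, so we get a continuous form of the constraint in~\cite{BJS14}:
\begin{equation}\label{eq:constraint}
a(y,t)+\int_0^tA(Ty,u)\,du\le1 .
\end{equation}
Let $\omega(t)=\min\{1,\ln(1/t)\}$. Then $\int_0^1(1-\omega)=1/\e$ and $\int_u^1(1-\omega)\ge u\,\omega(u)$. Multiply~\eqref{eq:constraint} by $1-\omega(t)$, integrate, and add $\int_0^1\omega(u)a(y,u)\,du$ to both sides. This yields
\[
\int_0^1a(y,u)\,du\le\frac1\e+\int_0^1\omega(u)\big(a(y,u)-uA(Ty,u)\big)\,du .
\]
The bracket is at most $1$, and it equals $A(y,u)-A(Ty,u)$. So $G(\sigma,y)=\int_\xi^1\omega(u)A(y,u)\,du$ has the required properties.

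A local algorithm behaves identically on $y$ and $y^{[r]}$ whenever at least $m$ of the elements $2,\dots,r$ arrive before $t_0$. The probability that this fails tends to $0$ and does not depend on $\sigma$ or $y$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{(i) implies (ii).} Let $(g,\gamma)$ be a deletion test. The function $1-\sum_i\pi_iz^i=1+\ln(1-(1-\tau)z)$ is analytic for $|z|<1/(1-\tau)$. Its only zero there is a simple zero at $z=1$. Hence
\[
\frac{1-z}{1-\sum_i\pi_iz^i}=\sum_{j\ge0}c_jz^j\qquad\text{with }\sum_j|c_j|<\infty .
\]
Suppress $\sigma$ and put $\hat g(y)=\sum_jc_jg(T^jy)$. Comparing coefficients gives
\[
\hat g(w)-\sum_i\pi_i\hat g(T^iw)=g(w)-g(Tw).
\]
Truncate the series for $\hat g$ and apply Lemma~\ref{lem:estimate} after scaling. We get a local $\psi$ with $|\E[\psi(X(y))]-\hat g(y)|\le\gamma/4$ for all $y$. It satisfies $|\psi|\le B$ for some $B\ge1$ independent of $\sigma$. Then $\Gamma_w(\psi)\ge g(w)-g(Tw)-\gamma/2$. So the score $\varphi=1/2+\psi/(2B)$ has expected gain at least $\gamma/(4B)$ whenever $w_2<\gamma w_1$. By Lemma~\ref{lem:alg}, Algorithm~\ref{alg} beats $1/\e$. It is local because $\varphi$ is.

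\emph{(ii) implies (i).} Let an algorithm be $(1/\e+4\xi)$-competitive, take $G$ from Lemma~\ref{lem:potential}, and put $B=\ln(1/\xi)$. If $w_2<\xi w_1$, element $1$ must be selected with probability at least $1/\e+3\xi$. Thus
\begin{equation}\label{eq:drop}
\E_\sigma[G(\sigma,w)-G(\sigma,Tw)]\ge2\xi\qquad\text{whenever }w_2<\xi w_1 .
\end{equation}
If the algorithm is local, then $G(\sigma,y^{[r]})/B$ is a deletion test for large $r$.

\emph{(iii) implies (i) for width $k$.} Inequality~\eqref{eq:drop} holds for any algorithm, but $G$ need not be close to a local function. We average over truncations. Let $m\ge B/\xi$ be an integer and set
\[
g(\sigma,y)=\frac1{mB}\sum_{r=k+1}^{k+m}G(\sigma,y^{[r]}).
\]
Since $T(w^{[r]})=(Tw)^{[r-1]}$, we have, suppressing $\sigma$,
\[
mB\big(g(w)-g(Tw)\big)=\sum_{r=k+1}^{k+m}\Big(G(w^{[r]})-G\big(T(w^{[r]})\big)\Big)+G\big((Tw)^{[k]}\big)-G\big((Tw)^{[k+m]}\big).
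\]
Each $w^{[r]}$ in the sum has the same two top weights as $w$ and allows the same message distributions. If $w_2<\xi w_1$, then by~\eqref{eq:drop} the right side has expectation at least $2\xi m-B\ge\xi m$. So $g$ is a deletion test. Finally, (ii) trivially implies (iii).
\end{proof}

For an exact statistic $f(w_1,\dots,w_k)$, with values in any set, the condition is combinatorial. For an integer $L\ge2$, an \emph{$L$-ladder} is a list of positive numbers $x_1,\dots,x_{L+k}$ with $x_s>Lx_{s+1}$ for all $s<L+k$. We say that $f$ is \emph{constant} on it if $f(x_s,\dots,x_{s+k-1})$ is the same for $s=1,\dots,L$.

\begin{corollary}\label{cor:ladder}
Knowing $f(w_1,\dots,w_k)$ allows an algorithm to beat $1/\e$ if and only if there is an $L$ such that $f$ is constant on no $L$-ladder.
\end{corollary}

\begin{proof}
Let $(g,\gamma)$ be a deletion test, and suppose $f$ equals $\sigma$ along an $L$-ladder $x$ with $L>1/\gamma$. Then $g(\sigma,\cdot)$ drops by at least $\gamma$ in each of the $L$ steps from $x$ to $T^Lx$. This is impossible.

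Conversely, suppose $f$ is constant on no $L$-ladder. Let $\ell(\sigma,y)$ be the largest $r\ge0$ such that $y_s>Ly_{s+1}$ and $f(y_s,\dots,y_{s+k-1})=\sigma$ for all $s\le r$. Then $\ell<L+k$, so $\ell$ is local. For the true message and $w_1>Lw_2$, we have $\ell(\sigma,w)=\ell(\sigma,Tw)+1$. Hence $\ell/(L+k)$ is a deletion test.
\end{proof}

\begin{example}
A nonzero linear form in $w_1,\dots,w_k$ is dominated by its first nonzero term on a steep ladder. It is not constant there, so it beats $1/\e$. A scale-invariant statistic is constant on geometric ladders. So even all quotients among the top $k$ weights together do not improve the worst-case ratio. Similarly, $\lfloor\log_2w_1\rfloor$ beats $1/\e$, but $\lfloor\log_2\log_2(2+w_1)\rfloor$ does not.
\end{example}

\begin{example}
Fix $i<j$, $K\ge1$ and $p>0$. Let $\sigma$ be within a factor $K$ of $w_i-w_j$ with probability at least $p$, and arbitrary otherwise. Let $g_1(\sigma,y)$ count the indices $s\le i$ with $y_s\ge\sigma/K$. Let $g_2(y)$ be the largest $r\le i$ such that $y_s>2K^2y_{s+1}$ for all $s\le r$.

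Suppose $w_1>2K^2w_2$. Neither function increases from $w$ to $Tw$. If $g_2$ does not drop, then $w_{i+1}<w_i/(2K^2)$. In that case, with probability at least $p$ we have $w_{i+1}<\sigma/K\le w_i$, and $g_1$ drops. So $(g_1+g_2)/(2i)$ is a deletion test, and this prediction beats $1/\e$.
\end{example}

The locality of the test is essential. The parity of the number of positive weights distinguishes $w$ from $Tw$ perfectly. But it is a single bit, and by Theorem~\ref{thm:bits} it does not beat $1/\e$ on unbounded weights.

\section{Knowing an Arbitrary Gap}

\begin{theorem}\label{thm:gap}
There are absolute constants $c_0,C_0>0$ such that, for all $i<j$, the optimal competitive ratio given $w_i-w_j$ lies between $1/\e+c_0/i^2$ and $1/\e+C_0/i^2$. The algorithm does not need to know $j$. The upper bound holds for every prescribed value of the gap.
\end{theorem}

To get the right order, we avoid Lemma~\ref{lem:estimate} and work with samples directly. For a set $\mathcal E$ of sequences, let $H(y)=\min\{s\ge0:T^sy\in\mathcal E\}$, which may be infinite. The first lemma says that it is enough to know a property that the sample lacks, but acquires after a few deletions.

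\begin{lemma}\label{lem:hit}
Let $J\ge1$ be an integer, and let the message be deterministic and specify a set $\mathcal E$. Suppose that, whenever $w_2<w_1/2$,
\[
\Pr[H(X(w))=0]\le\frac1{500J}\qquad\text{and}\qquad\Pr[1\le H(X(w))\le J]\ge\frac18 .
\]
Then Algorithm~\ref{alg} with a suitable score is $(1/\e+\Omega(1/J^2))$-competitive.
\end{lemma}

The second lemma bounds the advantage on a ladder.

\begin{lemma}\label{lem:ladder}
Let $L\ge2$, and let $x$ be a sequence with $x_L>0$ and $x_{s+1}\le x_s/L^2$ for $s\le L$. An algorithm that receives the same message on $x,Tx,\dots,T^{L-1}x$ has ratio at most $1/\e+O(1/L^2)$ on one of them.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
We first rewrite the gain of any score. Let $F_i=\E[\varphi(S(T^iw))]$ and
\[
d_i=f_i-F_{i+1}=\E[\varphi(X)-\varphi(TX)],\qquad X=X(T^iw).
\]
From $F_i=\tau f_i+(1-\tau)F_{i+1}$ we get $F_i-F_{i+1}=\tau d_i$. Hence $f_0-f_i=d_0-d_i+\tau(d_1+\dots+d_i)$, and
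\[
\Gamma_w(\varphi)=d_0-\sum_{j\ge1}\kappa_jd_j,\qquad\text{where }\kappa_j=\pi_j-\tau\sum_{i\ge j}\pi_i .
\]
Since $\pi_i\le(1-\tau)^{i-j}\pi_j$ for $i\ge j$, we have $0\le\kappa_j\le\pi_j$. Also $\sum_j\kappa_j=1-\tau\sum_ii\pi_i=\tau$.

Now take $\lambda=1-1/(10J)$ and $\varphi=1-\lambda^H$. Unless $H(X)=0$, we have $H(X)=1+H(TX)$. Therefore
\[
(1-\lambda)\lambda^{H(TX)}-\mathbf 1[H(X)=0]\ \le\ \varphi(X)-\varphi(TX)\ \le\ (1-\lambda)\lambda^{H(TX)} .
\]
Let $M_j=\E[\lambda^{H(S(T^jw))}]$. The sample $S(Tw)$ is $S(T^{j+1}w)$ with at most $j$ entries put in front, so $M_1\ge\lambda^jM_{j+1}$. Thus, for $w_2<w_1/2$,
\[
d_j\le(1-\lambda)\lambda^{-j}M_1,\qquad d_0\ge(1-\lambda)M_1-\frac1{500J},\qquad M_1\ge\frac{\lambda^J}8\ge\frac{0.9}8 .
\]
Since $\lambda\ge0.9$,
\[
\sum_j\kappa_j\lambda^{-j}\le\tau+\sum_j\pi_j(0.9^{-j}-1)=\tau-1-\ln\Big(1-\frac{1-\tau}{0.9}\Big)<0.6 .
\]
It follows that $\Gamma_w(\varphi)\ge\frac{0.4\cdot0.9}{80J}-\frac1{500J}=\frac1{400J}$. Apply Lemma~\ref{lem:alg}.
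\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
For integers $s$, let $\beta_s=\max\{0,\min\{s,L+1-s\}\}$ and $p_s=\beta_s^2/Z$, where $Z=\sum_s\beta_s^2=\Theta(L^3)$. Choose the instance $T^{s-1}x$ with probability $p_s$. Elements other than the best add at most $1/L^2$ to the ratio. So it suffices to bound
\[
P=\sum_sp_s\int_0^1a_s(t)\,dt,\qquad a_s(t)=a(T^{s-1}x,t),
\]
with $a$ as in~\eqref{eq:constraint}. For $s\ge1$, define $Y_s(t)=p_s-\sum_{i\ge1}p_{s-i}(1-t)^i/i$. We claim that
\begin{equation}\label{eq:dual}
Y_r(u)+\sum_{1\le s<r}(1-u)^{r-s-1}\int_u^1Y_s(t)\,dt=p_r .
\end{equation}
Indeed, let $p(z)=\sum_sp_sz^s$ and $v_t=1-(1-t)z$. Then $\sum_sY_s(t)z^s=p(z)(1+\ln v_t)$. The second term of~\eqref{eq:dual} has generating function $p(z)\frac z{v_u}\int_u^1(1+\ln v_t)\,dt=-p(z)\ln v_u$, which proves the claim.

Multiply~\eqref{eq:constraint} for $T^{s-1}x$ by the positive part $Y_s(t)^+$, integrate, and sum over $s$. By~\eqref{eq:dual}, the coefficient of $a_r(u)$ is at least $p_r$. Since $\sum_sY_s(t)=1+\ln t$, we obtain
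\[
P\le\sum_s\int_0^1Y_s^+=\frac1\e+\sum_s\epsilon_s,\qquad\text{where }\epsilon_s=\int_0^\tau Y_s^++\int_\tau^1(-Y_s)^+ .
\]
The function $Y_s$ is non-decreasing with slope at least $p_{s-1}$. Hence $\epsilon_s\le|Y_s(\tau)|$, and $\epsilon_s\le Y_s(\tau)^2/(2p_{s-1})$ when $p_{s-1}>0$. For $2\le s\le L+1$,
\[
|Y_s(\tau)|\le\sum_i\pi_i|p_s-p_{s-i}|\le\frac1Z\sum_i\pi_i\,i\,(2\beta_{s-1}+i)=O(\beta_{s-1}/Z),
\]
so $\epsilon_s=O(1/Z)$. Also $\epsilon_1\le1/Z$, and $\sum_{s\ge L+2}\epsilon_s\le\sum_i\pi_ii^3/Z=O(1/Z)$. The total is $O(L/Z)=O(1/L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Given $c=w_i-w_j$, let $\mathcal E=\{y:y_2\ge y_1/2\text{ or }y_1<c\}$. Suppose $w_2<w_1/2$. As $w_1\ge c$, the sample $X(w)$ is never in $\mathcal E$. With probability at least $\tau^2>1/8$, it contains elements $i$ and $i+1$. Either $w_{i+1}\ge w_i/2$, or else $c\ge w_i-w_{i+1}>w_{i+1}$. In both cases at most $i$ deletions bring the sample into $\mathcal E$. Apply Lemma~\ref{lem:hit} with $J=i$.

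For the upper bound we may assume $i\ge3$. Let $L=i-1$. Let $x_i,\dots,x_{i+j}$ be a positive arithmetic progression that decreases in steps of $c/(j-i)$, followed by zeros. Choose $x_L,\dots,x_1$ large enough for Lemma~\ref{lem:ladder}. All of $x,Tx,\dots,T^{L-1}x$ have gap $c$, so the lemma applies.
\end{proof}

\section{Knowing a Single Bit}

In this section, instances satisfy $1\le w_1\le N$ for a known integer $N\ge2$. An \emph{encoder} maps each instance to a string of $b$ bits. Let $\alpha(b,N)$ be the supremum of the competitive ratio over all encoders and algorithms. The two share no randomness. (With shared randomness, a one-bit hash of $w_1$ has an evident deletion test.)

As a baseline, Lemma~\ref{lem:ladder} with $x_s=L^{2(L-s)}$ for $s\le L$ gives $\alpha(0,N)\le1/\e+O((\log\log N/\log N)^2)$ for large $N$.

\begin{theorem}\label{thm:bits}
There are absolute constants $c_1,C_1>0$ such that, for all $b\ge1$ and $N\ge2$,
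\[
\frac1\e+\frac{c_1}{D^{14}}\ \le\ \alpha(b,N)\ \le\ \frac1\e+\frac{C_1}D,\qquad\text{where }D=\max\{1,\log^*N-\log^*b\}.
\]
\end{theorem}

Write $\log^{(r)}$ for the $r$-fold logarithm. For fixed small $\varepsilon$ and large $N$, the theorem places the number of bits needed for ratio $1/\e+\varepsilon$ between $\log^{(O(1/\varepsilon))}N$ and $\log^{(\Omega(\varepsilon^{-1/14}))}N$.

We prove the left inequality here and the right one in Appendix~\ref{app:ramsey}. By Lemma~\ref{lem:hit}, we want two properties such that every sample acquires each of them after a few deletions, while the typical samples of any one instance all lack the same one. The bit names that property.

\subsection{Landmarks}

For integers $x,y\ge0$, let $\delta(x,y)$ be the least $s\ge0$ with $\lfloor x/2^s\rfloor=\lfloor y/2^s\rfloor$. So the smallest dyadic block containing $x$ and $y$ has length $2^{\delta(x,y)}$. This is an ultrametric, and $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$ when $y$ lies between $x$ and $z$.

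Let $N_0=N$ and $N_{\ell+1}=\lfloor\log_2N_\ell\rfloor+1$. Then $\delta(x,y)\le N_{\ell+1}$ for $x,y\le N_\ell$. Let $h$ be the least $\ell$ with $N_\ell\le2$ or $N_\ell<2^{b-1}$. By induction, $N_\ell\le2+\log^{(\ell)}N$ as long as $\log^{(\ell)}N\ge1$. It follows that $h=O(D)$. Let $q=K(h+1)$, where the absolute constant $K$ is a sufficiently large multiple of $100$, and set
\[
\Delta=q^4,\qquad\rho=q^5,\qquad R=q^6,\qquad J=q^7 .
\]

A \emph{chart of order $\ell$} on an interval $I$ of non-negative integers is a map $f=f_\ell$ built as follows: $f_0$ is the identity, and $f_j(x)=\delta(f_{j-1}(x),z_j)$ for an integer $z_j\ge0$ that is at most $\min f_{j-1}(I)$ or at least $\max f_{j-1}(I)$. Each $f_j$ is monotone on $I$, and each of its level sets lies in a level set of $f$. A chart restricts to a chart on any subinterval. A list is \emph{fine} if no value occurs in it more than $\rho$ times.

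\begin{definition}
A \emph{$v$-landmark} is a list of integers $Z_{-R}\ge\dots\ge Z_R\ge0$ with a chart $f$ of order $\ell$ on $[Z_R,Z_{-R}]$, such that the list $y_i=f(Z_i)$ is fine and one of the following holds.
\begin{itemize}
\item \emph{Peak:} $\ell<h$ and $\delta(y_0,y_1)=\delta(y_{-\rho},y_\rho)$.
\item \emph{Valley:} $\ell<h$ and the list $\delta(y_i,y_0)$, $|i|\le R$, is fine.
\item \emph{Hit:} $\ell=h$ and $y_0=v$.
\end{itemize}
An integer sequence $X$ \emph{matches} the landmark at index $p\ge2R$ with \emph{error} $r<R$ if
\[
X_{p+i+r}\le Z_i\le X_{p+i-r}\qquad\text{for all }|i|\le R .
\]
\end{definition}

The next two lemmas say that landmarks cannot be avoided for long, and that they cannot occur everywhere.

\begin{lemma}\label{lem:exist}
Let $N\ge X_1>\dots>X_J\ge0$ be integers. There are $v\in\{0,\dots,N_h\}$ and $p\in[2R,J-R]$ such that $X$ matches a $v$-landmark at $p$ with error $0$. If $N_h\le2$, we can take $v=0$.
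\end{lemma}

\begin{lemma}\label{lem:sparse}
For every integer sequence $X$ and every $v$, there is an index $p$ with $2R\le p<5R/2$ at which $X$ matches no $v$-landmark with error $2\Delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
We maintain an interval $W$ of indices and a chart $f$ of order $\ell$ on the interval spanned by $(X_i)_{i\in W}$, such that the list $y_i=f(X_i)$, $i\in W$, is fine and bounded by $N_\ell$. We start with $W=[2R,J]$ and the identity.

If $\ell<h$, let $W'$ be $W$ with $R$ indices removed from each end. Take a dyadic block containing all $y_i$ with $i\in W'$. Repeatedly pass to the half that contains more of these terms, breaking ties arbitrarily. This ends at a single value $y_p$ with $p\in W'$.

Suppose that some discarded half contains more than $\rho$ terms. Then so does its sibling. As $y$ is monotone, the last index in the earlier of these two halves is the center of a peak, and we are done.

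Otherwise the list $\delta(y_i,y_p)$, $i\in W'$, is fine. Indeed, each positive value corresponds to one discarded half, and the value $0$ occurs at most $\rho$ times because $y$ is fine. If $[p-R,p+R]\subseteq W'$, then $p$ is the center of a valley. If not, remove fewer than $R$ further indices so that $p$ becomes an endpoint. Now $\delta(f(\cdot),y_p)$ is a chart of order $\ell+1$ that satisfies the invariant.

Each step removes at most $3R$ indices. If we reach order $h$, at least $(q-2-3h)R\ge3R$ indices remain. The middle one is the center of a hit, for some $v\le N_h$. If $N_h\le2$, this case cannot occur, since a fine list would have at most $3\rho$ terms. Peaks and valleys do not depend on $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $r=2\Delta$. Suppose that $X$ matches $v$-landmarks $(Z,f)$ and $(Z',f')$ of the same type and order, with error $r$, at indices $p<p'$ in the given range. We show that only certain distances $p'-p$ are possible.

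Let $W=[p-R/4,p'+R/4]$. All $X_i$ with $i\in W$ lie in the domains of both charts. By the definition of matching, an interval of values that contains $u$ of these terms contains at least $u-2r$ terms of $Z$, and likewise of $Z'$. As $2r\le\rho$, we have:
\begin{itemize}
\item[($*$)] An interval that contains at most $\rho$ terms of $Z$, or at most $\rho$ terms of $Z'$, contains at most $2\rho$ terms $X_i$ with $i\in W$.
\end{itemize}
In particular, this applies to the level sets of all $f_j$ and $f'_j$.

\emph{The charts agree.} Let $W_j$ be $W$ with $4\rho j$ indices removed from each end, and let $I_j$ be the interval spanned by $(X_i)_{i\in W_j}$. We show by induction that $f_j=f'_j$ on $I_j$. Let $s=\delta(z_j,z'_j)$ and $x\in I_{j-1}$. By the ultrametric property and the induction hypothesis, $f_j(x)>s$ implies $f_j(x)=f'_j(x)$. Also, $f_j(x)\le s$ implies that $f_j(x)=s$ or $f'_j(x)=s$. By~($*$), at most $4\rho$ indices $i\in W_{j-1}$ have $f_j(X_i)\le s$. By monotonicity they lie at one end of $W_{j-1}$. Hence $f_j>s$ on all of $I_j$, which completes the induction.

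Since $4\rho h\le R/25$, we conclude that $f=f'$ on $[X_{p'+2\rho},X_{p-2\rho}]$. This interval contains $Z_i$ and $Z'_i$ for $|i|\le\rho$.

\emph{Peaks.} Suppose that $2r<p'-p\le\rho/2$. The matching inequalities give
\[
Z'_{-\rho}\ge Z_0\ge Z_1\ge Z'_0\ge Z'_1\ge Z_\rho .
\]
So the four middle terms lie in both $[Z_\rho,Z_{-\rho}]$ and $[Z'_\rho,Z'_{-\rho}]$. Let $s=\delta(f(Z_0),f(Z'_1))$. The two peak conditions force
\[
\delta(f(Z_0),f(Z_1))=\delta(f(Z'_0),f(Z'_1))=s,
\]
and $s\ge1$ by fineness. Thus the four images lie in one dyadic block of length $2^s$, and both pairs straddle its midpoint. A monotone list cannot cross the midpoint twice. Hence $p'-p\le2r$ or $p'-p>\rho/2$.

\emph{Valleys.} Let $y=f(Z_0)$, $y'=f(Z'_0)$ and $s=\delta(y,y')$. For $p+r\le i\le p'-r$, the term $X_i$ lies in $[Z'_0,Z_0]$. So $\delta(f(X_i),y)=s$ or $\delta(f(X_i),y')=s$. Each of these two conditions defines a subinterval of $[Z'_0,Z_0]$, to which~($*$) applies by the valley condition. Hence $p'-p\le4\rho+2r\le5\rho$.

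\emph{Hits.} For the same indices $i$ we have $f(X_i)=v$, so again $p'-p\le5\rho$.

\emph{Counting.} Split the $R/2$ indices into $q$ blocks of length $\rho/2$. Peaks of one order are matched at no more than $2r+1\le5\Delta$ indices per block, so at no more than $5\rho$ indices in total. Valleys of one order are matched at no more than $6\rho$ indices, and so are hits. Altogether, at most $11\rho(h+1)<R/2$ indices have a match.
\end{proof}

\subsection{The Encoder}

\begin{proof}[Proof of Theorem~\ref{thm:bits}, left inequality]
The encoder and the sets below look only at the integer parts of the weights. By Lemma~\ref{lem:hit}, it is enough to treat instances with $w_2<w_1/2$. For these, $\lfloor w_2\rfloor<\lfloor w_1\rfloor$ because $w_1\ge1$.

Let $1=i_1<i_2<\cdots$ be the elements that form $X(w)$. Call this index list \emph{typical} if $|i_j-j/\tau|\le\Delta$ for all $j\le2J$. In that case we call $(\lfloor w_{i_j}\rfloor)_j$ a \emph{typical sample}. The differences $i_{j+1}-i_j$ are independent geometric variables with mean $1/\tau$. By Bernstein's inequality, the list fails to be typical with probability at most
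\[
4J\exp(-\Omega(\Delta^2/J))=4q^7\e^{-\Omega(q)}\le\frac1{500J}
\]
when $K$ is large. Since $1/\tau>2$, any two typical samples $X,Y$ satisfy $X_{j+\Delta}\le Y_j$ whenever $j+\Delta\le2J$. This implies:
\begin{itemize}
\item[($**$)] If one typical sample matches a landmark at $p\le J$ with error $r\le\Delta$, then every typical sample matches it at $p$ with error $r+\Delta$.
\end{itemize}
Define
\begin{align*}
\mathcal E_{0,v}&=\{X: X_1=X_2,\text{ or $X$ matches some $v$-landmark at $2R$ with error $\Delta$}\},\\
\mathcal E_{1,v}&=\{X: X_1=X_2,\text{ or $X$ matches no $v$-landmark at $2R$ with error $2\Delta$}\}.
\end{align*}

The encoder first checks whether some typical sample $X^*$ has $J$ distinct first entries. If so, it takes $v$ from Lemma~\ref{lem:exist} applied to $X^*$. Otherwise it takes $v=0$. It then sets $a=1$ if some typical sample matches a $v$-landmark at $2R$ with error $\Delta$, and $a=0$ if none does. It sends $(a,v)$, and the algorithm uses $\mathcal E=\mathcal E_{a,v}$. The message fits in $b$ bits, because either $N_h\le2$ and $v=0$ need not be sent, or $v<2^{b-1}$.

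Let $X$ be a typical sample. We have $X_1\ne X_2$. Hence $X\notin\mathcal E$, by the choice of $a$ if $a=0$, and by~($**$) if $a=1$. It remains to show that $H(X)\le J$. Note that $X$ matches a landmark at $p$ exactly when $T^{p-2R}X$ matches it at $2R$ with the same error. There are three cases.
\begin{itemize}
\item If $a=1$, then Lemma~\ref{lem:sparse} gives $H(X)<R/2$.
\item If $a=0$ and $X^*$ exists, then by~($**$) the sample $X$ matches a $v$-landmark with error $\Delta$ at some $p\in[2R,J]$.
\item If $X^*$ does not exist, then $X$ has two equal consecutive entries among its first $J$.
\end{itemize}
So $1\le H(X)\le J$ for every typical sample. Lemma~\ref{lem:hit} gives the ratio $1/\e+\Omega(q^{-14})$, and $q=O(D)$.
\end{proof}

\section{Conclusion and Future Directions}

A prediction about the top weights beats $1/\e$ exactly when it detects the deletion of the best element. This requires very little information. Every fixed additive gap does it, and on a range of size $N$ one bit does it with a margin of $1/\mathrm{poly}(\log^*N)$. Our results identify when an advantage exists and how it scales. The constants in them are small, and we have not optimized them.

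Two questions remain. First, the exponent in Theorem~\ref{thm:bits} is only known to lie between $1$ and $14$. What is its value? Second, Theorem~\ref{thm:char} does not cover non-local algorithms for schemes of unbounded width, where many small weights can jointly encode information about $w_1$. Is there a comparably simple criterion for that case?

\appendix
\section{Proof of the Impossibility Bound in Theorem~\ref{thm:bits}}\label{app:ramsey}

We use two published results. The first is the bound of Erd\H{o}s and Rado~\cite{ER52} on Ramsey numbers, in the following weak form. There is an absolute constant $K'$ such that, if $\log^*|U|\ge\log^*c+K'm$, then every $c$-coloring of the $m$-subsets of $U$ admits a set of size $2m$ whose $m$-subsets all have the same color.

The second is the linear program of Buchbinder, Jain and Singh~\cite{BJS14}. If $x_1,\dots,x_m\ge0$ satisfy
\begin{equation}\label{eq:bjs}
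x_r+\sum_{s<r}x_s/s\le1\qquad\text{for all }r,
\end{equation}
then $\frac1m\sum_rx_r$ is at most the optimal success probability in the classical problem with $m$ candidates. That probability is at most $1/\e+1/m$.

\begin{proof}[Proof of Theorem~\ref{thm:bits}, right inequality]
We may assume that $D$ is large. Let $m=\lfloor D/K''\rfloor\ge2$ for a large absolute constant $K''$, and let $U$ be the set of powers of $m$ in $[1,N]$. Then $\log^*|U|\ge\log^*N-O(1)$. We consider instances whose positive weights form an $m$-subset of $U$, and count only the arrivals of these $m$ elements.

Fix an algorithm. For a message $\sigma$ and a set $A\subseteq U$ of size $r\le m$, condition on the first $r$ arrivals being $A$, in uniform order subject to the largest coming last. Let $x_\sigma(A)$ be the conditional probability that the $r$-th arrival is selected. It does not depend on the remaining weights. Round it down to a multiple of $1/m$.

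Color each $m$-subset of $U$ by the rounded values on its $r$ smallest elements, for all $r$ and $\sigma$. There are at most $c=(m+1)^{m2^b}$ colors, so $\log^*c\le\log^*b+O(m)$. For large $K''$, there is a monochromatic set of size $2m$. Take its $m$ smallest elements as the instance, and let $\sigma$ be the message for this instance.

Every $r$-subset of the instance consists of the $r$ smallest elements of some $m$-subset of the monochromatic set. So all $r$-subsets $A$ have the same rounded value $x_r$, and $x_r\le x_\sigma(A)\le x_r+1/m$.

Condition on the $r$-th arrival being a record. It is selected with probability at least $x_r$. For $s<r$, the first $s$ arrivals are still in uniform order given their set. So the $s$-th is a record and is selected with probability at least $x_s/s$. These events are disjoint, which gives~\eqref{eq:bjs}.

The best element is therefore selected with probability at most $\frac1m\sum_r(x_r+1/m)\le1/\e+2/m$. Every other weight is at most $w_1/m$. The ratio is thus at most $1/\e+3/m=1/\e+O(1/D)$.
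\end{proof}

\end{document}
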